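\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cut}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ter}{\operatorname{ter}}
\numberwithin{equation}{section}
\title{Circular flows in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that large girth is reducible for Tutte's $5$-flow and $3$-flow conjectures. For every $r>4$, every bridgeless graph of minimum degree at least three and sufficiently large girth has a nontrivial connected subgraph into which all admissible boundary values extend as a circular $r$-flow. For odd $d\ge5$, the same holds in $d$-regular graphs with no odd cut smaller than $d$, for some $r<2+4/(d-1)$. Hence there is an absolute bound on the girth of all contraction-minimal counterexamples to the $5$-flow conjecture, and of all $5$-regular contraction-minimal counterexamples to the $3$-flow conjecture. For $d\ge21$ the value of $r$ matches the explicit bound of Jafari for random regular graphs.
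\end{abstract}

\section{Introduction}

Jafari \cite[Theorem~1.2]{J1} proved that, for fixed odd $d\ge5$, the circular flow number of a random $d$-regular graph is asymptotically almost surely below $2+4/(d-1)$ by a constant. We prove a deterministic theorem at the same flow values, and above four at degree three. Its only additional hypothesis is large girth. Its conclusion is that any obstruction to a flow survives in a smaller graph.

Tutte conjectured that every bridgeless graph has a nowhere-zero $5$-flow, and that every bridgeless graph without a $3$-edge-cut has a nowhere-zero $3$-flow. Jaeger \cite{Jae} conjectured that $4p$-edge-connected graphs have circular $(2+1/p)$-flows. Seymour \cite{Sey} proved the $6$-flow theorem, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13} proved that edge-connectivity $6p$ suffices in Jaeger's problem. Jafari \cite{J2} lowered this to $4p+2$, which is sharp for $p\ge5$ by the counterexamples of Han, Li, Wu and Zhang \cite{HLWZ}. At degree $4p+1$, flows were known for random graphs \cite{PW,GIL,J1} and, when $p$ is large, for quasirandom graphs \cite{AP}.

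Graphs may have parallel edges. Write $\cut(S)$ for the edges leaving a vertex set $S$, and $e(S)$ for the number of edges inside it. For a vertex function $b$, put $b(S)=\sum_{v\in S}b(v)$. A \emph{flow} is an antisymmetric real function $x$ on directed edges, and $\dv x(v)$ is its net outflow at $v$. It is a \emph{parity flow} if $\dv x(v)\equiv\deg(v)\pmod2$ at every vertex. A circular $r$-flow is a flow of divergence zero with absolute values in $[1,r-1]$, and $\phi(G)$ is the least such $r$. By Lemma~\ref{lem:parity}, it exists exactly when there is a parity flow with $|x|\le1-2/r$.

Call $X\subseteq V(G)$ \emph{$r$-contractible} if $G[X]$ is connected, has an edge, and has the following property. Suppose the edges of $\cut(X)$ carry values bounded by $1-2/r$, with net outflow congruent to $|\cut(X)|$ modulo two. Then these values extend to $G[X]$, with the same bound, so that the parity condition holds throughout $X$. In this case $G$ has a circular $r$-flow if and only if $G/X$ has one. The notion is a relative of group connectivity \cite{JLPT}. A bridgeless graph is \emph{$r$-critical} if it has no circular $r$-flow but $G/e$ has one for every edge $e$. An $r$-critical graph has no $r$-contractible set and no vertex of degree two.

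\begin{theorem}\label{main:five}
For every $r>4$ there is $g$ such that every bridgeless graph of minimum degree at least three and girth at least $g$ has an $r$-contractible set. In particular, all $5$-critical graphs have girth less than an absolute constant.
\end{theorem}

Kochol \cite{K04,K10} proved that a smallest counterexample to the $5$-flow conjecture is a cyclically $6$-edge-connected snark of girth at least eleven. An upper bound on the girth would have followed from the conjecture of Jaeger and Swart \cite{JS} that snarks have girth at most six. Kochol \cite{K96} disproved that conjecture by constructing snarks of arbitrarily large girth. Theorem~\ref{main:five} gives an upper bound that is uniform over all critical graphs. To our knowledge, no such bound was known.

\subsection{Odd degrees}

For odd $d$, a \emph{$d$-graph} is a $d$-regular graph with no odd edge-cut smaller than $d$. It has a perfect matching by Tutte's theorem, and hence a $2$-factor by Petersen's theorem.

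\begin{theorem}\label{main:odd}
For every odd $d\ge5$ there are $r_d<2+4/(d-1)$ and $g_d$ such that every $d$-graph of girth at least $g_d$ has a set that is $r$-contractible for all $r\ge r_d$. For $d\ge21$ one may take
\[
 r_d<2+\frac4{d-6+(4/\pi)\sqrt d}.
\]
In particular, for each $p\ge1$, the $(2+1/p)$-critical $(4p+1)$-graphs have bounded girth.
\end{theorem}

By Zhang's splitting lemma \cite{Z}, a counterexample to the $3$-flow conjecture with the fewest edges is a $3$-critical $5$-graph. The case $p=1$ therefore applies to that conjecture. The displayed bound is the one obtained for random graphs in \cite[Theorem~1.2]{J1}.

\subsection{Graphs that need no contraction}

A graph is \emph{cyclically $k$-edge-connected} if every partition into two parts, each containing a cycle, is crossed by at least $k$ edges. Under this hypothesis the proof applies to the whole vertex set.

\begin{theorem}\label{main:cyclic}
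For $k\ge5$ and $\varepsilon>0$, every cyclically $k$-edge-connected cubic graph of sufficiently large girth has $\phi(G)\le4+16/(k-4)+\varepsilon$. For every odd $d\ge5$ there is $k_d$ such that every cyclically $k_d$-edge-connected $d$-regular graph of girth at least $g_d$ has $\phi(G)\le r_d$.
\end{theorem}

Thus $k=21$ gives a nowhere-zero $5$-flow. Steffen \cite{St} obtained $5$-flows when the cyclic connectivity is large in terms of the oddness. Our girth bounds are not explicit, and we do not prove either conjecture of Tutte.

\subsection{The argument}

Section~\ref{sec:cores} finds, in any regular graph of large girth, a cyclically well-connected induced subgraph whose boundary edges are far apart. In this subgraph we first construct a flow that satisfies the parity conditions up to a small error at each vertex. Small errors can accumulate on a large set with few boundary edges. Section~\ref{sec:balance} cancels them by changing divergences by two at selected places. It combines Jafari's approximation theorem \cite{J2} with the theorem of Marcus, Spielman and Srivastava \cite{MSS}. The latter is used as in the construction of spectrally thin trees \cite{HO,AOG}.

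Section~\ref{sec:cubic} constructs the approximate flow at degree three. Sections~\ref{sec:factors}--\ref{sec:local} treat larger degrees. There the signs alternate along a $2$-factor and are almost independent across the other edges. We analyse this signing on the infinite tree and transfer it to every graph of large girth by the local lemma.

\section{Contractible sets from cores}\label{sec:cores}

We use Hoffman's criterion: a function $b$ of total zero is the divergence of a flow with $|x_e|\le c_e$ if and only if $b(S)\le\sum_{e\in\cut(S)}c_e$ for every $S$. The next reformulation is standard.

\begin{lemma}\label{lem:parity}
A graph has a circular $r$-flow if and only if it has a parity flow with $|x|\le1-2/r$.
\end{lemma}
\begin{proof}
Fix an orientation. For such a parity flow, $\theta=(1+x)/2$ has integral divergence and values in $[1/r,1-1/r]$. By integrality of flows, some $\{0,1\}$-valued $\theta'$ has the same divergence. Then $r(\theta-\theta')$ is a circular $r$-flow. Conversely, orient a circular $r$-flow $f$ positively and take $x=2f/r-1$.
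\end{proof}

Let $d\ge3$, $k\ge1$ and $R\ge4$. A \emph{$(k,R)$-core} is a cyclically $k$-edge-connected graph of girth at least $R$, with all degrees $d$ or $d-1$, in which the vertices of degree $d-1$ are at pairwise distance at least $R$. We call these vertices \emph{terminals}, and write $\ter(S)$ for their number in $S$. A core is connected, since each component has a cycle. It satisfies
\begin{equation}\label{eq:core}
 \ter(S)\le|\cut(S)|+2|S|/R,\qquad
 |\cut(S)|\ge\min\{k,\,|S|/2,\,|S^c|/2\}.
\end{equation}
For the first bound, the balls of radius $\lfloor(R-1)/2\rfloor$ about the terminals in $S$ are disjoint, and each lies in $S$ or contains a cut edge. For the second, an induced tree of order $s$ has at most $1+2s/R$ terminals, and hence at least $s/2$ boundary edges.

\begin{lemma}\label{lem:extract}
For all $d,k,R$ there is $g$ such that every $d$-regular graph of girth at least $g$ has an induced $(k,R)$-core.
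\end{lemma}
\begin{proof}
Put $\lambda=2dR$, $M=(\lambda+2)(\lambda+3)k$ and $g=M+R+1$. A \emph{support} of $X$ is an edge set $Y\supseteq\cut(X)$ with no edge inside $X$. Regard two of its edges as adjacent when they share an endpoint outside $X$, and let $\operatorname{comp}(Y)$ be the resulting number of components. The \emph{cost} of $X$ is the minimum of
\[
 |\cut(X)|+|Y|+\lambda\operatorname{comp}(Y)
\]
over its supports. The whole vertex set has cost zero. Choose $X$ minimal under inclusion among the sets that contain a cycle and have cost at most $M$. Let $Y$ be an optimal support.

Suppose two distinct edges of $\cut(X)$ have their inner ends on a path $P$ in $G[X]$ with at most $R$ vertices, possibly one. They lie in different components of $Y$, since otherwise there is a cycle of length at most $M+R$. Delete $P$ from $X$ and add all edges meeting $P$ to $Y$. Each of the first two terms of the cost increases by at most $dR$, and the number of components decreases. So the new set has cost at most $M$. It has more than $M$ vertices and at most $M$ boundary edges, so it is not a forest. This contradicts minimality, and proves the conditions on degrees and terminals.

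Suppose $X$ splits into parts $X_1,X_2$ containing cycles and joined by fewer than $k$ edges. Let $D_i$ count the edges of $\cut(X)$ at $X_i$, with $D_1\le D_2$. Adding the joining edges to $Y$ shows that $X_1$ has cost at most $M-D_2+(\lambda+2)k$. This is at most $M$ unless $D_2<(\lambda+2)k$. In that case the support $\cut(X_1)$ gives cost at most $(\lambda+2)(D_1+k)\le M$. Both cases contradict minimality.
\end{proof}

The rest of the paper proves the following extension theorem. The function $y$ is the prescribed outflow at the terminals, and is zero elsewhere.

\begin{theorem}\label{thm:extend}
Let $d\ge3$ be odd. Let $G$ be $d$-regular with a $2$-factor, and let $\Gamma=G[X]$ be a $(k,R)$-core. Let $y$ be supported on the terminals, with $|y|\le1$ and $y(X)\equiv|X|\pmod2$. In each case below, $\Gamma$ has a flow $x$ with $|x|\le t$ such that $\dv x+y$ is an odd integer at every vertex.
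\begin{enumerate}
\item $d=3$, $t>1/2+2/k$, and $R$ is sufficiently large in terms of $t$ and $k$.
\item $d\ge5$, $t=t_d$, and $k$, $R$ and the girth of $G$ are sufficiently large in terms of $d$. Here $t_d<2/(d+1)$ is a constant, and $t_d<2/(d-4+(4/\pi)\sqrt d)$ when $d\ge21$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main:five}--\ref{main:cyclic}]
Put $r_d=2/(1-t_d)$. Theorem~\ref{main:odd} follows from Lemma~\ref{lem:extract} and part~(2), since $|\cut(X)|\equiv|X|\pmod2$. For Theorem~\ref{main:cyclic}, a cyclically $d$-edge-connected $d$-regular graph is a $d$-graph, and we take $X=V(G)$.

For Theorem~\ref{main:five}, Fleischner's splitting lemma gives a bridgeless cubic graph $G'$ and a forest $E_0$ with $G=G'/E_0$. The girth of $G'$ is at least that of $G$. Choose $k$ with $1/2+2/k<1-2/r$, and take an induced core $G'[X]$ to which part~(1) applies. Let $\bar X$ be the image of $X$ in $G$, and let $X^+$ be the preimage of $\bar X$.

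Given admissible values on $\cut(\bar X)$, put zero on the edges of $G[\bar X]$ that are not in $G'[X]$. Every vertex of $X^+\setminus X$ is joined to $X$ by a path in $E_0$. Working along these paths towards $X$, assign values in $[-1,1]$ to the edges of $E_0$ in $G'[X^+]$ but not in $G'[X]$, so that every vertex of $X^+\setminus X$ has odd divergence. The resulting outflow from $X$ is congruent to $|X|$, so part~(1) extends it to $G'[X]$. A vertex of $G$ of degree $s+2$ corresponds to a tree of order $s$. Summing divergence over that tree gives its parity condition.
\end{proof}

\section{Cancelling a small error}\label{sec:balance}

Write $B(h,\rho)$ for a ball. In the applications, a change of total $z=\pm2$ in the prescribed divergences near $h$ is available. It changes the error by a function $\nu_{h,z}$ that is spread over this ball.

\begin{proposition}\label{prop:balance}
Fix $d\ge3$, $k\ge1$ and $\delta>0$. There is $\eta\in(0,1)$ such that, for all $\rho$ and $c>0$, there are $\varepsilon_0>0$ and $R_0$ with the following property. Let $\Gamma$ be a $(k,R)$-core with $R\ge R_0$, let $A\subseteq V(\Gamma)$, and let $b$ be a vertex function whose total is an even integer. Suppose that, for some $\Lambda\ge1$ and $\varepsilon\le\varepsilon_0/\Lambda$, every set $S$ satisfies
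\begin{equation}\label{eq:hyp}
 |b(S)|\le\eta|\cut(S)|+\varepsilon|S|,\qquad
 |A\cap S|\ge c|S|-\Lambda|\cut(S)|.
\end{equation}
For $z=\pm2$ and each $h\in A$ with no terminal in $B(h,\rho)$, let $\nu_{h,z}$ be supported on that ball, with total $z$, with $\|\nu_{h,z}\|_1\le2$ and with $\|\nu_{h,z}\|_\infty\le\eta$. Then one can choose such vertices $h$, with disjoint balls, and values $z_h=\pm2$, so that $b-\sum_h\nu_{h,z_h}$ is the divergence of a flow bounded by $2/k+\delta$.
\end{proposition}

We use two known results.

\begin{lemma}[Jafari]\label{lem:cover}
Let $W$ be a $2K$-edge-connected graph, where $K\ge2$. If a vertex function $\beta$ has even integral total, then $W$ has a flow $y$ with $|y|\le1/K$ such that all values of $\beta-\dv y$ are even integers.
\end{lemma}

Indeed, \cite[Section~3]{J2}, building on a lemma of Alon, Buci\'c and Davies, shows that every edge vector is within $1/(2\tau)$, in each coordinate, of a circulation plus an integer vector. Here $\tau\ge K$ is the fractional spanning-tree packing number. Apply this to half of a flow whose divergence is congruent to $\beta$ modulo two.

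\begin{lemma}[Marcus, Spielman and Srivastava]\label{lem:mss}
Let $V_i$ be independent, finitely supported random vectors with $\sum_i\E V_iV_i^T\preceq\alpha I$ and $\E\|V_i\|^2\le\alpha$. With positive probability, $\sum_iV_iV_i^T\preceq4\alpha I$.
\end{lemma}

This is \cite[Theorem~1.4]{MSS}, after scaling and adding short deterministic vectors.

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Choose $\eta$ with $2\eta+10\sqrt\eta\le\delta/2$, and an integer $m\ge2$ with $K:=mk\ge2/\eta$. Enlarge $\rho$ so that $\rho\ge K$. Let $N$ be the number of edges in a ball of radius $\rho$ in the $d$-regular tree, and choose an integer $J$ with $10N^{3/2}J^{-1/2}\le\delta/2$. A radius $T>\rho$ is chosen below. Constants may depend on these parameters and on $c$, but not on $\Lambda$, $\varepsilon$, $R$ or $\Gamma$. We repeatedly use that the number of vertices of $S$ within a fixed distance of $S^c$ is $O(|\cut(S)|)$.

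\paragraph{Edges of small excess resistance.}
Let $\Pi$ be the orthogonal projection of the edge space onto gradients. Let $\Pi_h$ be the projection onto gradients of functions supported on $B(h,T-1)$. For an edge $e$ of $B(h,\rho)$, with unit vector $\chi_e$, put $v_{h,e}=(\Pi-\Pi_h)\chi_e$. Then
\[
 \|v_{h,e}\|^2=\mathcal R(e)-\mathcal R_h(e),\qquad
 \langle v_{h,e},\nabla f\rangle=\nabla f^h(e).
\]
Here $\mathcal R(e)$ is effective resistance, and $\mathcal R_h(e)$ is effective resistance after identifying all vertices outside $B(h,T-1)$. The function $f^h$ is harmonic on $B(h,T-1)$ and equals $f$ elsewhere.

The wired resistance of an edge of the $d$-regular tree is $2/d$. By Rayleigh monotonicity, both resistances above are at least $2/d-\zeta$, where $\zeta\to0$ as $T\to\infty$, provided $R$ is large in terms of $T$. The same bound holds for $\mathcal R(e)$ on every edge. By Kirchhoff's theorem, $\sum_{e\subseteq S}\mathcal R(e)$ is the expected number of edges of a uniform spanning tree inside $S$, and so is at most $|S|$. Since $2e(S)=d|S|-|\cut(S)|-\ter(S)$,
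\[
 \sum_{e\subseteq S}\bigl(\mathcal R(e)-2/d+\zeta\bigr)
 \le|\cut(S)|+\ter(S)+d\zeta|S|,
\]
and each summand is nonnegative.

Call $h\in A$ \emph{good} if $B(h,T)$ has no terminal and $\|v_{h,e}\|^2\le1/J$ for all edges $e$ of $B(h,\rho)$. The last display, Markov's inequality and \eqref{eq:core} bound the number of vertices of $A\cap S$ that are not good. Choosing first $T$ and then $R_0$ large, we find at least $c|S|/2-O(\Lambda|\cut(S)|)$ good vertices in every $S$.

\paragraph{Choosing hubs.}
Let $\mathcal C$ be a maximal set of good vertices at pairwise distance greater than $2T$. Then $|\mathcal C\cap S|\ge c_1|S|-O(\Lambda|\cut(S)|)$ for a constant $c_1>0$. Put $D=\lceil2J/c_1\rceil$. Take a maximal family of disjoint $J$-subsets of $\mathcal C$, each of diameter at most $2D$, and call them groups. A ball of radius $D$ has at least $D$ vertices and fewer than $J$ unused members of $\mathcal C$. By double counting, $S$ contains at most $c_1|S|/2+O(|\cut(S)|)$ unused members. Therefore every set $\mathcal H$ containing one vertex of each group satisfies
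\begin{equation}\label{eq:abundant}
 |S|\le M\bigl(\Lambda|\cut(S)|+|S\cap\mathcal H|\bigr)
 \qquad(S\subseteq V(\Gamma)),
\end{equation}
for a constant $M$. Put $\varepsilon_0=\eta/M$.

The balls $B(h,T)$, $h\in\mathcal C$, are disjoint, and harmonic extension does not increase energy. Hence $\sum_{h\in\mathcal C}\sum_ev_{h,e}v_{h,e}^T\preceq I$. Number the $N$ edges of each inner ball. For each group, choose $h$ uniformly in it and form the direct sum $\bigoplus_ev_{h,e}$. By Cauchy--Schwarz, these vectors satisfy Lemma~\ref{lem:mss} with $\alpha=N/J$. Applying its conclusion in each of the $N$ summands, we obtain a choice of $\mathcal H$ with
\begin{equation}\label{eq:thin}
 \sum_{h\in\mathcal H}\sum_{e\subseteq B(h,\rho)}|\nabla f^h(e)|^2
 \le\frac{4N^2}J\|\nabla f\|^2\qquad\text{for all }f.
\end{equation}
We call its members hubs.

\paragraph{Rounding at the hubs.}
Join a new vertex to each hub by an edge of capacity $\varepsilon M$. Hoffman's criterion, \eqref{eq:hyp} and \eqref{eq:abundant} give $b=\dv y_1+b'$, where $|y_1|\le2\eta$, $b'$ is supported on $\mathcal H$, and $|b'|\le\eta$.

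Now replace every edge of $\Gamma$ by $2m$ parallel edges. For each hub $h$, add a vertex $h^*$ joined by double edges to $K$ distinct vertices of $B(h,\rho)$. Consider a cut separating two added vertices, in which $i$ and $j$ of their neighbours lie on their respective sides. By \eqref{eq:core}, its size is at least
\[
 2(K-i)+2(K-j)+2m\min\{k,i/2,j/2\}\ge2K.
\]
All degrees are even, so Lov\'asz's splitting theorem \cite{Lov} splits off all vertices of $\Gamma$ and preserves these connectivities. This leaves a $2K$-edge-connected graph on the vertices $h^*$, whose edges represent edge-disjoint trails.

Apply Lemma~\ref{lem:cover} to $b'$ and send the resulting flow along the trails. We obtain a flow $y_2$ on $\Gamma$ with $|y_2|\le2m/K=2/k$ and $\dv y_2=\sum_h\alpha_h$. Here $\alpha_h$ is supported on the $K$ neighbours of $h^*$ and is bounded by $2/K$. The number $z_h=b'(h)-\sum_u\alpha_h(u)$ is an even integer of absolute value less than four. With $\nu_{h,0}=0$, we have
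\[
 b-\sum_h\nu_{h,z_h}=\dv(y_1+y_2)+\sum_h\omega_h,\qquad
 \omega_h=b'(h)\mathbf 1_h-\alpha_h-\nu_{h,z_h}.
\]
Each $\omega_h$ has total zero, with $\|\omega_h\|_1\le5$ and $\|\omega_h\|_\infty\le3\eta$.

\paragraph{The remaining terms.}
Let $f=\mathbf 1_S$. Let $u$ be supported on $B(h,T-1)$ and have Laplacian $\omega_h$ there. Then $\langle\omega_h,f-f^h\rangle=\langle\nabla u,\nabla f\rangle$. The Laplacian of the tree is at least $d-2\sqrt{d-1}>1/6$, so $\|\nabla u\|^2\le6\|\omega_h\|_2^2\le90\eta$. Since the balls are disjoint, these terms sum to at most $10\sqrt\eta\,|\cut(S)|$ in absolute value.

As $\omega_h$ has total zero, $|\langle\omega_h,f^h\rangle|\le5\sum_{e\subseteq B(h,\rho)}|\nabla f^h(e)|$. This vanishes unless $B(h,T)$ contains a cut edge, which happens for at most $|\cut(S)|$ hubs. Cauchy--Schwarz and \eqref{eq:thin} bound the sum over hubs by $10N^{3/2}J^{-1/2}|\cut(S)|$. Hoffman's criterion now gives the required flow.
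\end{proof}

\section{Cubic cores}\label{sec:cubic}

\begin{proof}[Proof of Theorem~\ref{thm:extend}(1)]
Put $\delta=t-1/2-2/k$, and take $\eta$ from Proposition~\ref{prop:balance}. Choose $j\ge1$ with $(4j+4)2^{-j}\le\eta$, and put $\rho_0=2j+1$ and $\rho=20\rho_0$. Implied constants depend only on $j$. We choose $L$ large, and then $R$ large in terms of $L$. Put $\ell=\lceil\log^2L\rceil$ and $m=\lceil\sqrt L\rceil$.

Let $F$ consist of the edges of the $2$-factor that lie in $\Gamma$, and call the other edges matching edges. A \emph{line} is a component of $F$, and an \emph{interval} is a subpath of a line. Every line has at least $R$ vertices. For a signing $\sigma:X\to\{\pm1\}$, the \emph{base flow} sends $1/2$ from the positive to the negative end of each bichromatic edge of $F$, and is zero elsewhere. A \emph{slip} is a monochromatic edge of $F$. It is \emph{clean} if every other edge within distance $\rho_0$ is bichromatic.

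\paragraph{Spreading a discrepancy.}
Measure flow from positive to negative vertices in a properly signed subtree. An increase of a matching edge by $\alpha\le1/2$ is compensated at its far end by decreasing both edges of $F$ by $\alpha/2$. A decrease of an edge of $F$ is compensated at its far end by an equal increase of the matching edge. Stop after $j$ halvings. All values remain in $[0,1/2]$. The remaining discrepancies have one sign, have total size $\alpha$, and are each at most $2^{-j}$.

At each end of a clean slip the base flow lacks $1/2$. We increase the matching edge there by $1/2$ and spread as above. At a terminal $u$ we take $\sigma_u=1$ if $y_u\ge0$, and $\sigma_u=-1$ otherwise. We will arrange that $B(u,\rho_0)$ is properly signed. Suppose $y_u\ge0$, the other case being symmetric, so the desired divergence is $1-y_u$. If both edges at $u$ are in $F$, decrease each by $y_u/2$. Otherwise increase the matching edge by $1/2-y_u$ or decrease the edge of $F$ by $y_u-1/2$, whichever amount is nonnegative. Then spread.

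\paragraph{Windows.}
Divide each line into intervals with between $L$ and $2L$ vertices. In each, choose a subinterval with $\ell$ vertices, called a window. The \emph{zone} of a window or terminal is its $2\rho$-neighbourhood. We require that no interval with $m$ vertices meets two zones. A position for a window conflicts with $O(\ell^2m)=o(L)$ other positions. In each of the long intervals, $o(L)$ positions conflict with a terminal. Haxell's theorem on independent transversals \cite{Hax} therefore gives such a choice.

Deleting the windows cuts the lines into \emph{stretches}, each with at most $4L$ vertices. For each terminal $u$, sign the stretches meeting $B(u,\rho_0)$ so that this ball is properly signed with the required value of $\sigma_u$. These stretches are distinct, because $R$ is large. Give every other stretch one of its two proper signings, independently and uniformly.

Call a vertex $h$ outside the zones a \emph{switch} if the following holds for both $z=2$ and $z=-2$. Its line has an interval of odd order within $B(h,\rho/2)$, with ends of sign $z/2$, whose sign reversal creates two clean slips at distance at least $4\rho_0$. For a sufficiently small constant $c_2>0$, we require two properties.
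\begin{enumerate}
\item Each window can be signed with no slip or with one clean slip.
\item Each interval of $\ell$ vertices that avoids the zones contains at least $c_2\ell$ switches.
\end{enumerate}
Consider one window or one such interval, and condition on the stretches of its own line. Within bounded distance of it, different matching edges lead to different stretches, by the girth. These edges are thus bichromatic independently with probability $1/2$, apart from $O(1)$ edges affected by a terminal. So $\Omega(\ell)$ well-separated positions are suitable independently, each with probability $\Omega(1)$. Each requirement fails with probability $e^{-\Omega(\ell)}$, and shares stretches with $L^{O(1)}$ other requirements. The Lov\'asz local lemma gives a signing that satisfies all of them.

\paragraph{Balancing.}
Let $x$ be the base flow, corrected at all slips and terminals. Then $|x|\le1/2$, and $b=\sigma-y-\dv x$ has even integral total. An interval with at most $m$ vertices meets at most one zone. It has at most $2\rho_0+2$ vertices with $b\ne0$, so it carries total $|b|$ at most $\eta$. Let $A$ be the set of switches. Every interval with $4\ell$ vertices contains an interval as in~(2).

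Decompose a set $S$ into its components in $F$. At most $|\cut(S)|$ of them are not whole lines. It follows that
\[
 |b(S)|\le\eta|\cut(S)|+2|S|/m,\qquad
 |A\cap S|\ge c_2|S|/8-\ell|\cut(S)|.
\]
At a switch $h$, reverse the interval for $z$, update the base flow, and spread at the two new slips. This changes $\sum_v\sigma_v$ by $-z$ and keeps $|x|\le1/2$. It changes $b$ by $-\nu_{h,z}$, for a function $\nu_{h,z}$ as in Proposition~\ref{prop:balance}. All changes lie in $B(h,\rho)$.

Since $c_2$ is independent of $L$ and $2\ell/m\to0$, the proposition applies for large $L$. Perform the chosen switches and add the flow that it supplies. The result is bounded by $1/2+2/k+\delta=t$.
\end{proof}

\section{Factors on the tree}\label{sec:factors}

From now on $d\ge5$ is odd. Let $\T$ be the $d$-regular tree with a distinguished $2$-factor $F$, complementary subgraph $H$ and root $o$. Its vertices and edges carry independent uniform labels, each encoding countably many independent variables. A \emph{factor} is a measurable function of the labels that commutes with the automorphisms of $(\T,F)$. A \emph{block factor} depends on a ball of fixed radius. Bounded factors are $L^1$-limits of block factors.

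For a factor set $S$, the symbols $|S|$, $e(S)$, $|\cut(S)|$ and $\sigma(S)$ denote expectations per vertex. The usual counting identities hold by mass transport. A block factor can be run on the union $G_n$ of independent random pairings of degrees $2$ and $d-2$ on $n$ vertices, and its local statistics converge in probability. Bollob\'as's expansion theorem \cite{Bo}, applied to the second pairing, gives $c_0>0$ such that
\begin{equation}\label{eq:expand}
 |\cut_H(S)|\ge c_0\min\{|S|,1-|S|\}\qquad\text{for all factor sets }S.
\end{equation}

Small factor sets are nearly forests, as one sees by comparison with random regular graphs; see \cite{BS} for this method. We need a version in which the error is measured by a number of cells. Suppose a factor partitions $\T$ into finite subtrees, called cells. Call the partition \emph{explorable} if the cell of $o$, with all edges meeting it, is found by an adaptive exploration whose length has finite moments of all orders. Each step reads one edge at a vertex already reached, together with the labels there. The partition into singletons is explorable.

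\begin{lemma}\label{lem:sparse}
For an explorable partition and $\gamma>0$, there is $s>0$ such that every factor set with $|S|\le s$ satisfies $e(S)-|S|\le\gamma u$, where $u$ is the density of cells meeting $S$.
\end{lemma}
\begin{proof}
Suppose $e(S)-|S|>\gamma u$. Filling the cells that meet $S$ does not decrease the left side, so assume $S$ is a union of cells. Put $\beta=\gamma/(12+4\gamma)$. By H\"older's inequality and mass transport, the total length of the explorations from all vertices of $S$ has density at most $u^{1-\beta}$ when $u$ is small. Approximate by a block factor. With probability tending to one, $G_n$ then has $m\in[un/2,2un]$ disjoint cells whose union $W$ satisfies $e(W)-|W|\ge\gamma m/2$. The explorations from the vertices of $W$ have total length at most $V=2u^{1-\beta}n$.

Choose a root in each of the $c\le m$ components of $G_n[W]$. Explore all the cells, starting at the roots and entering the other cells along a spanning forest. This process is determined by the roots and by the at most $m$ steps whose edges lead to new cells. There are at most $\binom nc(eV/m)^m$ such descriptions.

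For a fixed description, call a step a collision if it reveals a new edge whose far end is a root or has already been reached. Each step is a collision with conditional probability $O(V/n)$. The revealed graph contains $G_n[W]$, and each of its other vertices is reached by its own edge. So there are at least $i=\lceil c+\gamma m/2\rceil$ collisions. This has probability at most $\binom Vi O(V/n)^i\le(Cu^{1-2\beta})^i$, where $C$ denotes constants depending on $d$ and $\gamma$. Since $\binom nc\le C^mu^{-c}$, the union bound is at most
\[
 \bigl(Cu^{\gamma/2-(3+\gamma)\beta}\bigr)^m=(Cu^{\gamma/4})^m.
\]
For small $u$ its sum over $c$ and $m$ tends to zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flows}
If a factor signing satisfies $|\sigma(S)|\le t|\cut(S)|+\alpha$ for all factor sets $S$, then there is a factor flow $x$ with $|x|\le t$ and $\E|\sigma_o-\dv x(o)|\le2\alpha$.
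\end{lemma}
\begin{proof}
By weak compactness and the minimax theorem, the least error is the supremum of $\E[\varphi_o\sigma_o]-t\|\nabla\varphi\|_1$ over factors $|\varphi|\le1$, with the norm taken per vertex. Integrate the hypothesis over the level sets of $\varphi$.
\end{proof}

The next lemma turns a small probability of failure into a property of every subset of a finite graph. The density threshold does not depend on the radius of the factor.

\begin{lemma}\label{lem:boost}
For every $\gamma>0$ there is $\alpha>0$ with the following property. Let $B$ be a block factor set with $|B|\le\alpha$. Every $d$-regular graph of sufficiently large girth, with a given $2$-factor, has a labelling for which $e(K)\le(1+\gamma)|K|$ for all $K\subseteq B$.
\end{lemma}
\begin{proof}
Put $\ell=\lceil1/\gamma\rceil$. A \emph{$j$-tree} is a complete binary tree of depth $j$ with each edge replaced by a path of length at most $\ell$. Let $p_j$ be the probability that $o$ is the root of a $j$-tree in $B$.

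The union $W$ of the infinite such trees in $B$ is a factor set. It induces minimum degree at least two, and each of its vertices is within distance $\ell$ in $W$ of a vertex of degree at least three in $W$. Hence $e(W)\ge(1+c)|W|$ for some $c=c(d,\ell)>0$. For small $\alpha$, Lemma~\ref{lem:sparse} gives $|W|=0$. By K\H onig's lemma, $p_j\to0$.

Let $a$ be the radius of $B$. A $(j+a+1)$-tree contains two $j$-trees lying in half-trees at distance greater than $2a$. For fixed roots, their existence events are independent. Thus $p_{j+a+1}\le Cp_j^2$, with $C$ independent of $j$, and $p_j$ decays doubly exponentially. The event at a vertex depends on $d^{O(j\ell+a)}$ others. For large $j$, and then large girth, the local lemma gives a labelling with no $j$-tree in $B$.

A minimal set with $e(K)>(1+\gamma)|K|$ induces minimum degree at least two, and has no path of $\ell$ vertices of degree two. If the girth is large, it contains a $j$-tree. So no such set lies in $B$.
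\end{proof}

\section{A signing with a gap on large sets}\label{sec:signing}

Put $q=(d+1)/2$, $p=(d-1)/4$ and $D=d-2$. Fix a small $\theta>0$. Independently, declare each edge of $H$ \emph{special} with probability $\theta$, and each edge of $F$ \emph{broken} with probability $\theta^2$. The components of the unbroken edges of $F$ are \emph{segments}. Each segment is early or late, with equal probabilities. An early segment takes one of its two proper signings at random. A late segment takes the proper signing that makes more of its special edges to early segments bichromatic, with ties decided by a fair coin. Call the resulting factor $\sigma$. Its law is invariant under reversing all signs. The gain from the majority rule is of the kind used by Shearer \cite{Sh}.

\begin{proposition}\label{prop:gap}
Let $\theta$ be sufficiently small. For every $s>0$ there is $\gamma>0$ such that $q|\sigma(S)|\le|\cut(S)|-\gamma$ for all factor sets with $s\le|S|\le1-s$. If $d=5$, the monochromatic components form an explorable partition.
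\end{proposition}

Let $H'$ consist of $H$ and the broken edges. Direct every unbroken edge of $F$ from its positive to its negative end. Using fresh fair coins, let $p_v$ be $\lfloor p\rfloor$ or $\lceil p\rceil$. The \emph{target} of $v$ is $\kappa_v=p_v$ if $\sigma_v=1$, and $\kappa_v=\deg_{H'}(v)-p_v$ otherwise. Thus $1\le\kappa_v<\deg_{H'}(v)$. An orientation of $H'$ with indegrees $\kappa_v$ gives total divergence $(d-2p_v)\sigma_v$, whose mean over the coins is $q\sigma_v$.

A \emph{gadget} is a component of the graph of special and broken edges. Its order has an exponential tail. The other edges of $H$ are \emph{external}. No sign depends on labels across an external edge. Given a gadget and its targets, the half-trees behind its external edges are therefore independent and identically distributed.

\subsection{A one-variable inequality}

Let $Q$ be the gadget of $o$, with $m_u$ external edges at $u$ and $m_Q$ in total. For $a\in[0,1]$, take independent variables $j_u$ with law $\operatorname{Bin}(m_u,a)$, and put
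\[
 V_Q=\max_{K\subseteq Q}\Bigl\{\sum_{u\in K}(j_u-\kappa_u)+e(K)\Bigr\},\qquad
 \psi(a)=\E\,\frac{V_Q-m_Qa^2/2}{|Q|}.
\]
Here $e(K)$ and $|Q|$ are ordinary counts.

\begin{lemma}\label{lem:psi}
For small $\theta$ there is $c>0$ such that $\psi(a)\le-c\min\{a,1-a\}^2$.
\end{lemma}
\begin{proof}
Replace $K$ by $Q\setminus K$, replace $j_u$ by $m_u-j_u$, and reverse all signs. This gives $\psi(a)=\psi(1-a)$, so assume $a\le1/2$. Every nonempty $K$ has $\sum_{u\in K}\kappa_u-e(K)\ge1$. Hence $V_Q\le(\sum_uj_u-1)_+$, and the conditional mean of $V_Q$ is at most $m_Q^2a^2/2$. Gadgets other than singletons therefore contribute $O(\theta a^2)$. Those other than singletons and single special edges contribute $O(\theta^2a^2)$.

For a singleton, let $Z$ have law $\operatorname{Bin}(D,a)$. The conditional mean of $V_Q-m_Qa^2/2$ is
\[
 \psi_1(a)=\frac12\E\Bigl[(Z-p)_++(Z-D+p)_+-\frac{Z(Z-1)}{D-1}\Bigr].
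\]
The sum of the first two terms is $\max\{0,Z-p,2Z-D\}$. Subtracting these three expressions from $Z(Z-1)/(D-1)$ gives, respectively,
\[
 \frac{Z(Z-1)}{D-1},\qquad
 \frac{(2Z-D+1)(2Z-D-1)}{4(D-1)},\qquad
 \frac{(Z-D)(Z-D+1)}{D-1}.
\]
All are nonnegative at integers, because $D$ is odd. If $d\ge9$, all are positive at $Z=2$. Then $\psi_1(a)\le-c'a^2$, which proves the lemma in these degrees.

If $d\in\{5,7\}$, one of the three differences vanishes at each $Z\in\{0,\ldots,D\}$, so $\psi_1=0$. For a gadget consisting of one special edge $uv$,
\[
 V_Q=(j_u-\kappa_u)_++(j_v-\kappa_v)_++\mathbf 1\{j_u\ge\kappa_u,\ j_v\ge\kappa_v\}.
\]
Write $\Pr(j_u\ge\kappa_u\mid\sigma_u)=f+\sigma_u\Delta$. Then $\psi_1=\E(j_u-\kappa_u)_++af-Da^2/2$ and $\psi_1'=D(f-a)$. Hence $f=a$, and the conditional mean of $V_Q-m_Qa^2/2$ is $\E[\sigma_u\sigma_v]\Delta^2$. With probability at least $1/2$ we have $p_u=1$, so $\Delta\ge\Pr(j_u=1)/4=\Omega(a)$.

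If the segments of $u$ and $v$ have the same type, their signs are independent. Otherwise $uv$ casts one of $n'$ independent fair votes at the late segment, and the correlation is $-\Omega(1/\sqrt{n'})$. Since $\E n'=O(1/\theta)$, Jensen's inequality gives $\E[\sigma_u\sigma_v]=-\Omega(\sqrt\theta)$. These gadgets have density of order $\theta$. Thus $\psi(a)\le(-\Omega(\theta^{3/2})+O(\theta^2))a^2$, as required.
\end{proof}

\subsection{Orienting the remaining edges}

We use a cavity recursion with a cutoff, in the manner of W\"astlund \cite{Wa}. The resulting estimate is a Bethe formula of the type used by Lelarge \cite{Le} for orientations of random graphs.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Fix a small $\lambda>0$ and a large $\Theta$. Using fresh randomness, put on the edges of $H'$ independent antisymmetric weights $\xi$, uniform on $[-1,1]$. Independently declare each edge \emph{forced} with probability $\lambda$, and then add $\pm3\Theta$ to its weight with a fair sign.

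Call $y_{wu}=h_{wu}+\xi_{wu}$ the \emph{offer} of $w$ to $u$. Here $h_{uv}$ is the $\kappa_u$-th largest offer to $u$ from its $H'$-neighbours other than $v$, truncated to $[-\Theta,\Theta]$. This recursion is monotone and continuous. Iteration from $-\Theta$ gives a solution in which $h_{uv}$ depends only on the data on the side of $u$. Ties between offers have probability zero.

Say that $u$ accepts the offer of $w$, and direct the edge towards $u$, if $y_{wu}>h_{uw}$. Exactly one offer on each edge is accepted. A forced edge takes the direction of its weight. The offers accepted by $u$ are those above $\Theta$, together with those among its $\kappa_u$ largest that exceed $-\Theta$. Let $X_u$ be the positive part of its indegree minus $\kappa_u$. The mean indegree equals the mean target, so the mean absolute difference is $2\E X_o$. We claim that $\E X_o=O(\lambda^2)$ when $\Theta$ is large.

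\paragraph{Counting at one level.}
By averaging, there is a level $z$ with $|z|\le\Theta/2$ such that the edges with an $h$-value within one of $z$ have density $O(1/\Theta)$. These edges contribute $O(1/\Theta)$ to the estimates below, and we suppress this error. Call an offer \emph{high} if it exceeds $z$. On an unforced edge, $y_{wu}$ is then high exactly when $h_{wu}>z$.

Let $U$ consist of the vertices $u$ with at least $\kappa_u$ high offers. A vertex of $U$ accepts $\kappa_u+X_u$ offers, all high. A vertex outside $U$ accepts every high offer and has $X_u=0$. Also $h_{wu}>z$ implies $w\in U$.

Let $j_u$ count the high offers to $u$ on external edges. Given the gadget, these are independent binomial variables, with parameter $a=(1-\lambda)a_0+\lambda/2$. Here $a_0$ is the probability that $h_{wu}>z$ on an external edge. Put $K=Q\cap U$. Every edge directed from $Q\setminus K$ into $K$ is forced. Counting the indegrees in $K$ shows that
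\begin{equation}\label{eq:count}
 \sum_{u\in Q}X_u+\#\{\text{high external offers rejected in }Q\}\le V_Q^*.
\end{equation}
Here $V_Q^*$ is defined as $V_Q$, with the number of forced edges directed from $Q\setminus K$ into $K$ added inside the maximum.

If $Q$ has no forced edge, then $V_Q^*=V_Q$. Equality also holds if it has one forced edge and the external offers are all high or all not high. Indeed, $1\le\kappa_u<\deg_{H'}(u)$ then makes $Q$ or the empty set optimal with a margin of at least one. With $\mu=\min\{a,1-a\}$, it follows that $\E[(V_Q^*-V_Q)/|Q|]=O(\lambda\mu+\lambda^2)$.

Let $\beta=\E[m_Q/(2|Q|)]$ be the density of external edges. Those with two high offers have density $\beta(1-\lambda)a_0^2$, and each carries a rejected high offer. Moreover,
\[
 a^2-(1-\lambda)a_0^2=\lambda(1-\lambda)a_0(1-a_0)+\lambda^2/4=O(\lambda\mu+\lambda^2).
\]
Divide \eqref{eq:count} by $|Q|$ and take expectations. Lemma~\ref{lem:psi} gives
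\[
 \E X_o\le-c\mu^2+O(\lambda\mu+\lambda^2+1/\Theta)=O(\lambda^2)
\]
for large $\Theta$, proving the claim.

\paragraph{The gap.}
Average the orientation over the weights and the coins $p_v$. We obtain a factor flow $x$ with $|x|\le1$, with $|x|\le1-\lambda$ on $H$, and with $\E|q\sigma_o-\dv x(o)|=O(\lambda^2)$. Hence
\[
 q|\sigma(S)|\le|\cut(S)|-\lambda|\cut_H(S)|+O(\lambda^2).
\]
The first assertion follows from \eqref{eq:expand} on taking $\lambda$ small in terms of $s$.

\paragraph{Monochromatic components at degree five.}
Here $\kappa_u=1$ exactly at the positive vertices. Let $N_Q$ count the unordered pairs of external edges attached to the same monochromatic component of $Q$. When $\sum_uj_u=2$, we have $V_Q=1$ if the two counted edges are attached to one positive component, and $V_Q=0$ otherwise. Thus
\[
 \psi(a)=\frac{a^2}2\,\E\frac{N_Q-m_Q}{|Q|}+o(a^2)\qquad(a\to0),
\]
and Lemma~\ref{lem:psi} gives $\E[N_Q/|Q|]<\E[m_Q/|Q|]$.

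A monochromatic component of $\T$ lies in $H'$. Its growth across external edges is a branching process, in which each new sign agrees with probability $1/2$. The mean offspring is $\E[N_Q/|Q|]/\E[m_Q/|Q|]<1$. Hence component orders have all moments. A sign is determined by reading its segment, the edges meeting it, and the segments across its special edges. This length also has all moments. By H\"older's inequality and mass transport, so does its sum over a component and its neighbours.
\end{proof}

\section{Cores of degree at least five}\label{sec:local}

A \emph{cluster} is a monochromatic component. Call $t\in(0,1/3]$ \emph{admissible} if there are $\delta_0>0$ and $C_1$ with the following property. For every $\alpha>0$, some factor signing satisfies
\begin{equation}\label{eq:adm}
 |\sigma(S)|\le(t-\delta_0)|\cut(S)|+\alpha\qquad\text{for all factor sets }S.
\end{equation}
We further require that either $(d-2)t>1$, or else $d=5$, $t=1/3$ and the vertices in clusters of order greater than $C_1$ have density at most $\alpha$.

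\subsection{Recolouring at degree five}

The use of bounded monochromatic trees at degree five follows \cite[Section~6 and Appendix~D]{J1}. We need a recolouring rule for sparse graphs that need not be pseudoforests.

Let a signed graph have maximum degree five and girth greater than $12C$. Let $U$ be the union of its clusters of order greater than $C$. Form a graph $\mathcal J$ from the edges meeting $U$. Its \emph{free} nodes are the vertices of $U$, and its \emph{fixed} nodes are the other clusters adjacent to $U$, contracted. No two fixed nodes are adjacent. A \emph{deletion} removes a node of degree at most one, or a path of four nodes of degree two.

A graph admitting no deletion has at least $12/11$ times as many edges as nodes. Indeed, let $\Sigma$ be the sum of its degrees that are at least three. It has at most $\Sigma/3+3\Sigma/2$ nodes, and its edges exceed its nodes by at least $\Sigma/6$. The same count holds for densities.

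\begin{lemma}\label{lem:recolour}
Perform finitely many rounds of deletions, those in one round being disjoint and nonadjacent. Then $U$ can be re-signed so that every cluster is of one of two kinds. It consists of surviving nodes and fixed nodes adjacent to them, or of at most two free nodes and at most ten old clusters of order at most $C$. The rule is local and commutes with reversal of signs.
\end{lemma}
\begin{proof}
The parent of a deleted leaf is its neighbour. For a deleted path $x_1x_2x_3x_4$, with outer neighbours $x_0$ and $x_5$, the parents of $x_1,x_2,x_3,x_4$ are $x_0,x_1,x_4,x_5$. Call $x_2x_3$ a middle edge. In reverse order of deletion, give each free node the sign opposite to its parent. Nodes without a parent keep their signs.

The monochromatic parent edges form stars, each with a free centre and at most five fixed leaves. We regard a single node as a star. A star contains an end of a middle edge only if its centre lies on the corresponding deleted path. So it contains at most one such end, and none if its centre survives. Every other edge of $\mathcal J$ joins two survivors. A cluster containing no survivor is therefore a union of at most two stars.
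\end{proof}

We also use the following count in a $5$-regular graph. Suppose the clusters of the subgraph induced by $S$ are finite trees, $\nu$ in number, and that $e(S)-|S|\le\nu/4$. The number $e_\times$ of bichromatic edges in $S$ is then at most $5\nu/4$. It is also at most $5|S_-|$, where $S_-$ is the negative part of $S$. Hence $|\cut(S)|-3\sigma(S)=6|S_-|+2\nu-2e_\times\ge2\nu-4e_\times/5$. By symmetry,
\begin{equation}\label{eq:small}
 |\cut(S)|-3|\sigma(S)|\ge\nu.
\end{equation}

\begin{proposition}\label{prop:adm}
The value $2/(d+1)$ is admissible. For $d\ge21$, so is $2/(d-4+(4/\pi)\sqrt d)$.
\end{proposition}
\begin{proof}
Let $\sigma$ be the signing of Section~\ref{sec:signing}. Since it has mean zero, it suffices to consider $|S|\le1/2$. If $d\ge7$, Lemma~\ref{lem:sparse} gives $|\cut(S)|\ge(d-5/2)|S|\ge(q+1/2)|S|$ for small $S$. Proposition~\ref{prop:gap} treats the other sets.

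For $d=5$, apply Lemma~\ref{lem:sparse} to the clusters of $\sigma$ with $\gamma=1/100$, obtaining $s$. Take $C$ large. As $C\to\infty$, the density of the vertices in nodes of $\mathcal J$ tends to zero. In each round, give the available deletions fresh random priorities. Perform those that beat all intersecting or adjacent ones. The limit of the surviving graphs admits no deletion. Each node lies in one cluster, so Lemma~\ref{lem:sparse} shows that the limit has density zero.

Stop after many rounds and apply Lemma~\ref{lem:recolour}. The new signing $\sigma'$ has mean zero and equals $\sigma$ outside $U$. Outside a set $Z$ of arbitrarily small density, each of its clusters has order at most $12C$ and meets at most twelve clusters of $\sigma$.

Let $|S|\le s$ and $S\cap Z=\varnothing$, and let $\nu$ be the density of $\sigma'$-clusters of the subgraph induced by $S$. Lemma~\ref{lem:sparse} gives $e(S)-|S|\le12\nu/100$. By \eqref{eq:small},
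\[
 |\cut(S)|-3|\sigma'(S)|\ge|S|/(12C)\ge|\cut(S)|/(60C).
\]
Removing $Z$ from a general small set costs $O(|Z|)$. For $s\le|S|\le1/2$, the gap of Proposition~\ref{prop:gap} persists when $C$ is large, since $|U|\to0$. This proves \eqref{eq:adm}, with $\delta_0$ and $C_1=12C$ independent of the number of rounds.

Finally let $d\ge21$. Lyons's construction \cite[Theorem~4.1]{Ly} gives a block factor signing of mean zero with $c_1>d/4+\sqrt d/\pi$ bichromatic edges per vertex. Run it on a random $d$-regular graph and change $o(n)$ signs to balance it. By \cite[Lemma~2.8]{J1}, asymptotically almost surely every balanced signing with $c_\sigma\ge d/4+(19/60)\sqrt d$ bichromatic edges per vertex satisfies $|\cut(S)|\ge(2c_\sigma-2)|\sigma(S)|$ for all $S$. So $|\cut(S)|\ge(2c_1-2)|\sigma(S)|$ for all factor sets of the tree without $F$. The proof of Lemma~\ref{lem:flows} gives a factor flow of divergence $\sigma$ bounded by $1/(2c_1-2)$. This implies \eqref{eq:adm} at the stated value.
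\end{proof}

\subsection{Uniformly small errors}

\begin{proposition}\label{prop:local}
Let $t$ be admissible. There is $\delta>0$ such that, for every $\varepsilon>0$, every $d$-regular graph with a $2$-factor and sufficiently large girth has a signing $\sigma$ and a flow $x$ with $|x|\le t-\delta$ and $|\sigma-\dv x|\le\varepsilon$ at every vertex.
\end{proposition}
\begin{proof}
Fix small constants $\gamma$, $\delta<\delta_0$ and $c$, independently of $\varepsilon$. Choose $\rho\ge C_1$ with $(1+c/(2d))^{-\rho}\le\varepsilon/(2d+2)$. By Lemma~\ref{lem:flows}, there are block factors $\sigma$ and $x$, with $|x|\le t-\delta_0$, for which the following set $B_0$ has arbitrarily small density. It consists of the vertices with $|\sigma-\dv x|>\varepsilon/2$ and, if $(d-2)t=1$, the vertices in clusters of order greater than $C_1$. Let $B$ be the $\rho$-neighbourhood of $B_0$. Lemma~\ref{lem:boost} gives a labelling of the finite graph with $e(K)\le(1+\gamma)|K|$ for all $K\subseteq B$.

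We arrange that
\begin{equation}\label{eq:surplus}
 (t-\delta)|\cut(K)|-|\sigma(K)|\ge c|K|\qquad(K\subseteq B).
\end{equation}
If $(d-2)t>1$, this follows from $|\cut(K)|\ge(d-2-2\gamma)|K|$. Otherwise $d=5$, and we take $\gamma=1/(48C_1)$. Form $\mathcal J$ with $C=C_1$. Its nodes lie in $B$. A subgraph with $n'$ nodes has at most $(1+\gamma C_1)n'$ edges, so deletions exhaust $\mathcal J$. Lemma~\ref{lem:recolour} changes signs only in $B_0$ and makes every cluster a tree of order at most $12C_1$. Now \eqref{eq:small} applies to every $K\subseteq B$, and gives \eqref{eq:surplus}.

Suppose $S$ maximizes $\sigma(S)-(t-\delta)|\cut(S)|-\varepsilon|S|$, and that the maximum is positive. For $K\subseteq S\cap B$, compare $S$ with $S\setminus K$. By \eqref{eq:surplus}, at least $c|K|/2$ edges join $K$ to $S\setminus K$. Apply this to the intersections of $S$ with the successive neighbourhoods of $B_0$. Their sizes grow by a factor at least $1+c/(2d)$, so $|S\cap B_0|\le\varepsilon|S|/(2d+2)$. Consequently
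\[
 \sigma(S)\le(t-\delta_0)|\cut(S)|+\varepsilon|S|/2+(d+1)|S\cap B_0|
 \le(t-\delta)|\cut(S)|+\varepsilon|S|,
\]
a contradiction. The same argument applies to $-\sigma$. Hoffman's criterion, with a new vertex joined to all others by edges of capacity $\varepsilon$, gives the flow.
\end{proof}

\subsection{Boundary values and switches}

One lemma both imposes the boundary values and reverses a sign.

\begin{lemma}\label{lem:push}
Let $(d-2)t\ge1$ and $t\le1/3$. Suppose $B(a,\rho)$ is a tree whose vertices have degree $d$ in the ambient graph, except that $a$ may have degree $d-1$. Let $|x|\le t-\delta$. Suppose that $|\dv x|\le1+\varepsilon$ on $B(a,\rho)\setminus\{a\}$, where $\varepsilon|B(a,\rho)|\le t/2$. Let $|\alpha|\le3$ and $|\dv x(a)+\alpha|\le1+\varepsilon$. Then there is a flow $f$ supported on the ball with
\[
 |x+f|\le t-t\delta/7,\qquad \dv f=\alpha\mathbf 1_a-\nu,
\]
where $\nu$ is supported on the ball, $\|\nu\|_1=|\alpha|$ and $\|\nu\|_\infty\le4/\rho$.
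\end{lemma}
\begin{proof}
Assume $\alpha>0$. Give each directed edge of the ball capacity $t-x$, and each vertex a sink of capacity $4/\rho$. Let $K$ be a connected set containing $a$. If $K$ reaches distance $\rho$, its sinks have total capacity at least four. Otherwise the capacity leaving it is at least
\[
 t\bigl((d-2)|K|+1\bigr)-\dv x(a)-(|K|-1)(1+\varepsilon)
 \ge\alpha+t-\varepsilon|K|.
\]
So there is a flow of value $\alpha+t/2$ from $a$ to the sinks. Multiply it by $\alpha/(\alpha+t/2)\le1-t/7$. Then $x+f$ is a convex combination of $x$ and a flow bounded by $t$, with weight at least $t/7$ on $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}(2)]
Let $t$ be the first value in Proposition~\ref{prop:adm} if $d<21$, and the second, smaller, value if $d\ge21$. Take $\delta$ from Proposition~\ref{prop:local}. Put $\delta_1=t^2\delta/49$ and $t_d=t-\delta_1/2$.

Choose $k$ with $2/k\le\delta_1/4$. Proposition~\ref{prop:balance}, with error $\delta_1/4$, gives $\eta$. Take an integer $\rho\ge1+4/\eta$ and $c=1/(2d)$, obtaining $\varepsilon_0$ and $R_0$. Let $N_\rho$ be the order of a ball of radius $\rho$ in the tree. Choose $\varepsilon\le\min\{\varepsilon_0,\,t/(2N_\rho)\}$, then an integer $\rho'\ge8/\varepsilon$, and then $\varepsilon_1\le\min\{\varepsilon/2,\,t/(2N_{\rho'})\}$. Take $R\ge\max\{R_0,4,2\rho+2,2\rho'+2\}$.

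Apply Proposition~\ref{prop:local} to $G$ with error $\varepsilon_1$. Let $A$ consist of the vertices of $X$ with a neighbour of opposite sign. For $S\subseteq X$, let $S'$ be its larger sign class. Summing divergence over $S'$ gives $|\cut_G(S')|\ge2|S'|\ge|S|$. Also $|\cut_G(S')|\le|\cut_G(S)|+d|A\cap S|$. By \eqref{eq:core},
\[
 |A\cap S|\ge|S|/(2d)-|\cut_\Gamma(S)|.
\]

Restrict the flow to $\Gamma$. At each terminal $u$, redefine $\sigma_u$ to be $1$ if $y_u\ge0$, and $-1$ otherwise. Then $|\sigma_u-y_u|\le1$. Apply Lemma~\ref{lem:push} at $u$, with radius $\rho'$, error $\varepsilon_1$ and $\alpha=\sigma_u-y_u-\dv x(u)$. These balls are disjoint. We obtain a flow $x$ on $\Gamma$ with $|x|\le t-t\delta/7$, such that $b=\sigma-y-\dv x$ satisfies $|b|\le\varepsilon$. Its total is an even integer.

Let $h\in A$ have no terminal in $B(h,\rho)$, and let $z=\pm2$. Either $h$ or one of its neighbours is a vertex $a$ of sign $z/2$. Reverse $\sigma_a$ and apply Lemma~\ref{lem:push} at $a$, with radius $\rho-1$ and $\alpha=-z$. This keeps $|x|\le t-\delta_1$, and changes $b$ by $-\nu_{h,z}$ for a function as in Proposition~\ref{prop:balance}. That proposition now applies with $\Lambda=1$. Perform the chosen reversals and add the flow that it supplies. The result is bounded by $t-\delta_1/2=t_d$, and its divergence is $\sigma-y$ for the final signing $\sigma$.
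\end{proof}

\section{Two questions}

Does every cyclically $6$-edge-connected cubic graph of sufficiently large girth have a nowhere-zero $5$-flow? Theorem~\ref{main:cyclic} proves this with $21$ in place of $6$.

Does Theorem~\ref{main:five} hold at $r=4$? At that value the base flow of Section~\ref{sec:cubic} saturates the $2$-factor, and no capacity remains there for the correction of Section~\ref{sec:balance}.

\end{document}
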